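\documentclass[a4paper,12pt]{amsart}

\newtheorem{thm}{Theorem}

\begin{document}

\title[Homogeneous lcK manifolds and the maximum principle]
{A maximum principle proof that compact homogeneous lcK manifolds are Vaisman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lee form of a compact homogeneous locally conformally K\"ahler
manifold is parallel. We deduce this known theorem from the second
derivative test, applied to a single function.
\end{abstract}

\maketitle

{\it Theorem \ref{main} was announced by Hasegawa and Kamishima, whose
proof appears in \cite{HK}. Gauduchon, Moroianu and Ornea \cite{GMO}
proved it by showing that the Lie algebra of invariant vector fields is
$\mathbb{R}^2$ or $\mathfrak{u}_2$, and then finding all compatible
complex structures on $\mathfrak{u}_2$. The extension in \cite{ACHK} also
reduces to $\mathfrak{u}_2$. The approaches in \cite{G} and \cite{L} go
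through the structure theory of compact homogeneous complex manifolds.
The short proof by Ornea and Verbitsky \cite{OV2} rests on two earlier
theorems: one produces an lcK potential from a circle action, and the
other recognizes the Vaisman metrics among those with potential. The
proof below needs no structure theory, no division into cases and no
earlier theorem on lcK manifolds.

Several ingredients are borrowed. The vector field $T$, the identity
{\rm(\ref{dT})} and the way the theorem follows from {\rm(\ref{span})}
are as in \cite{GMO}. Critical points of a function like our $u$, built
from a central field annihilated by the Lee form, are used in
\cite[Lemma 3.3]{MO}. Second derivatives along $JT$ serve in \cite{OV1}
and \cite{I} to construct potentials. The new step, as far as we know, is
that at a maximum of $u$ this second derivative reverses the
Cauchy--Schwarz inequality for $T$ and the Lee vector field.}

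\bigskip

Let $(M,g,J)$ be a connected Hermitian manifold, of complex dimension at
least $2$ as usual, and put $\omega=g(J\cdot,\cdot)$. It is {\it locally
conformally K\"ahler} (lcK) when
\begin{equation}\label{lck}
d\omega=\theta\wedge\omega,\qquad d\theta=0,
\end{equation}
for a real $1$-form $\theta$. This form is determined by $\omega$ and is
called the {\it Lee form}; its metric dual $\xi$ is the {\it Lee vector
field}. The structure is {\it Vaisman} when $\theta$ is non-zero and
parallel for the Levi-Civita connection $\nabla$. Because $d\theta=0$, we
have $\mathcal{L}_\xi g=2\nabla\theta$, so $\theta$ is parallel exactly
when $\xi$ is Killing.

\smallskip

We call $M$ a {\it compact homogeneous lcK manifold} if
$\theta\not\equiv0$ and some compact Lie group $G$ acts transitively on
$M$, preserving $g$ and $J$, and therefore $\omega$ and $\theta$.

\begin{thm}\label{main}
If $(M,g,J)$ is a compact homogeneous lcK manifold, then it is Vaisman.
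\end{thm}

We first collect three elementary facts.

\smallskip

(a) A vector field $Y$ is {\it holomorphic} if $\mathcal{L}_YJ=0$, that
is, if $[Y,JZ]=J[Y,Z]$ for all $Z$. The integrability of $J$ reads
$\mathcal{L}_{JY}J=J\mathcal{L}_YJ$. Hence $JY$ is holomorphic whenever
$Y$ is, and the bracket of holomorphic fields is complex bilinear.

\smallskip

(b) The field $J\xi$ preserves $\omega$. Indeed,
$\iota_{J\xi}\omega=-\theta$ and $\theta(J\xi)=0$, so that both
$d\iota_{J\xi}\omega$ and $\iota_{J\xi}d\omega$ vanish by (\ref{lck}).

\smallskip

(c) Let $\mathfrak{g}$ be the space of fundamental vector fields of the
action. They are holomorphic and Killing, and their values fill every
tangent space. For $Y\in\mathfrak{g}$ the function $\theta(Y)$ is
constant, as $d(\theta(Y))=\mathcal{L}_Y\theta=0$. Choose $Y$ with
$\theta(Y)=1$ and average it over $G$. The result is a $G$-invariant
field $T\in\mathfrak{g}$ with $\theta(T)=1$. By invariance, $T$ commutes
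with $\mathfrak{g}$, and the functions $|T|$, $|\xi|$ and $b:=\theta(JT)$
are constant.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $X\in\mathfrak{g}$ that agrees with $J\xi$ at some point $p$, and
set
\[
u=\omega(T,X),\qquad v=\omega(T,JX)=g(T,X).
\]
Evaluating at $p$, we see that the constant $\theta(X)$ is zero and that
$u(p)=g(T,\xi)=1$. We shall differentiate $u$ twice along $JT$.

\smallskip

Since $\mathcal{L}_T\omega=0$, Cartan's formula and (\ref{lck}) give
\begin{equation}\label{dT}
d(\iota_T\omega)=-\omega+\theta\wedge\iota_T\omega .
\end{equation}
Since $\mathcal{L}_X(\iota_T\omega)=0$, Cartan's formula then gives
\begin{equation}\label{du}
du=-\iota_X\,d(\iota_T\omega)=\iota_X\omega+u\,\theta,
\qquad\text{hence}\qquad JT(u)=v+bu .
\end{equation}
To differentiate $v$, evaluate $d\omega=\theta\wedge\omega$ on the fields
$T$, $JT$, $JX$. They commute by (a), because $[T,X]=0$. As
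$\omega(JT,JX)=u$ and $\omega(T,JT)=|T|^2$, we obtain
\[
T(u)-JT(v)+JX(|T|^2)=u-bv+\theta(JX)\,|T|^2 .
\]
Here $|T|^2$ is constant, and $T(u)=0$ because $T$ preserves $\omega$,
$T$ and $X$. Thus
\begin{equation}\label{dv}
JT(v)=-u+bv-\theta(JX)\,|T|^2 .
\end{equation}

\smallskip

Now consider a point of the compact manifold $M$ where $u$ is maximal.
There $u\geq1$ and $du=0$, so (\ref{du}) yields $JX=-u\,\xi$ and $v=-bu$.
At that point, the second derivative test along the integral curve of
$JT$, together with (\ref{du}) and (\ref{dv}), gives
\[
0\ \geq\ JT(JT(u))=JT(v)=u\,\big(|T|^2|\xi|^2-1-b^2\big).
\]
The constant $|T|^2|\xi|^2-1-b^2$ is therefore non-positive. But
$g(\xi,T)=1$ and $g(\xi,JT)=b$, so at every point of $M$
\[
\big|\,|T|^2\xi-T-b\,JT\,\big|^2=|T|^2\,\big(|T|^2|\xi|^2-1-b^2\big).
\]
Both sides must vanish, and so
\begin{equation}\label{span}
|T|^2\,\xi=T+b\,JT .
\end{equation}

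\smallskip

By (\ref{span}) and (a), the field $J\xi$ is holomorphic. It preserves
$\omega$ by (b), so it is Killing. Applying $\mathrm{Id}-bJ$ to
(\ref{span}), we find
\[
\xi=b\,J\xi+\frac{1+b^2}{|T|^2}\,T .
\]
This is a combination of Killing fields with constant coefficients. Hence
$\xi$ is Killing and $\theta$ is parallel.
\end{proof}

\end{document}
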